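\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential convergence through blow-ups]{Exponential convergence through blow-ups in the supercooled Stefan problem}
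\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boundary in the one-dimensional supercooled Stefan problem can reach infinite speed and jump. The available numerical schemes converge across such blow-ups, but their proven rates are algebraic and stop at the first blow-up. We construct an adaptive time-stepping scheme that computes the free boundary to $n$ binary digits in the L\'evy metric, globally in time, with a number of bit operations polynomial in $n$. It applies to every piecewise analytic initial distribution with finite mean. Atoms, unbounded densities and infinitely flat critical profiles are allowed, and nothing is assumed about the number or the type of the blow-ups. The proof combines an analyticity estimate that is uniform in the speed of the boundary with a bound on the number of oscillations of this speed.
\end{abstract}

\maketitle

\section{Introduction}

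We are concerned with the numerical solution of the one-dimensional one-phase supercooled Stefan problem
\begin{equation}\label{eq:Stefan}
\begin{split}
&\partial_t u=\tfrac12\partial_{xx}u,\;\;x>\Lambda_t,\qquad u(t,\Lambda_t)=0,\qquad \dot\Lambda_t=\tfrac12\partial_x u(t,\Lambda_t),\\
&u(0,\cdot)=\alpha f,\qquad \Lambda_{0-}=0.
\end{split}
\end{equation}
Here $-u\le0$ is the temperature of a liquid, $\Lambda$ is the position of the freezing front, $f$ is a probability density on $[0,\infty)$, and $\alpha>0$ measures the strength of the supercooling. It has been known since the work of \textsc{Sherman} \cite{She} that the speed $\dot\Lambda$ can become infinite in finite time (see also \cite{FP}).

\medskip

Solutions are continued past such a blow-up by a probabilistic formulation, which also arises in neuroscience \cite{DIRT} and in the study of systemic risk \cite{NS,HLS}. Let $X_{0-}\ge0$ have the density $f$, or any other law, and let $B$ be an independent standard Brownian motion. One looks for a non-decreasing right-continuous $\Lambda$ with $\Lambda_t=\alpha\pp(\inf_{s\le t}(X_{0-}+B_s-\Lambda_s)\le0)$. In terms of $F:=\alpha\pp(X_{0-}\le\cdot)$ this reads
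\begin{equation}\label{eq:MV}
\Lambda=\Gamma_F[\Lambda],\qquad\text{where}\quad \Gamma_F[\beta]_t:=\E\Big[F\Big(\sup_{0\le s\le t}(\beta_s-B_s)\Big)\Big].
\end{equation}
Throughout, $\Lambda$ is the \emph{minimal} solution of \eqref{eq:MV}, extended by $0$ to negative times. It exists for every initial law and is the limit of the iterates of $\Gamma_F$ started from $0$ \cite[Proposition 2.3]{CRS}. If $\E[X_{0-}]<\infty$, it is \emph{physical}, meaning that its jumps are the smallest ones compatible with the energy balance \cite[Theorem 6.5]{CRS}. It is the only physical solution when $f$ is bounded and changes monotonicity finitely often on compacts \cite[Theorem 1.4]{DNS}; see \cite{Mun,BH} for wider classes. Jumps cannot be avoided when $\E[X_{0-}]<\alpha/2$ \cite[Theorem 1.1]{HLS}.

\medskip

Before the first blow-up, $\Lambda$ can be approximated by particle methods \cite{KR} or by heat potentials \cite{LKR}. \textsc{Kaushansky}, \textsc{Reisinger}, \textsc{Shkolnikov} and \textsc{Song} \cite{KRSS} proved that the explicit Euler scheme converges through blow-ups. Their rate is local in time. Their experiments show an order close to $1/(2(a+1))$ when $1/\alpha-f(x)$ behaves like $x^a$ at $0$, and they expect no positive order when this difference is infinitely flat. They also raise the possibility of an adaptive scheme that follows the regularity of $\Lambda$ as a singularity is approached. \textsc{Cuchiero}, \textsc{Reisinger} and \textsc{Rigger} \cite{CRR} proved the convergence of implicit and fully discrete schemes, and a rate close to $1/2$ in the absence of blow-ups. They estimate the cost of an error $\epsilon$ as $O(\epsilon^{-4})$ for the Euler scheme in the most regular case and, on empirical grounds, as $O(\epsilon^{-3})$ for their tree scheme. A time-dilated method for the neuronal model is proposed in \cite{DTXZ}.

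\medskip

We show that the cost can be brought down to a power of $\log(1/\epsilon)$, blow-ups included. The error is measured in the L\'evy sense. We say that a function $\hL$ is \emph{$\epsilon$-accurate} on $[0,T]$ if
\begin{equation}\label{eq:levy}
\Lambda_{t-\epsilon}-\epsilon\le\hL_t\le\Lambda_{t+\epsilon}+\epsilon,\qquad t\in[0,T].
\end{equation}

\begin{ass}\label{ass}
$\E[X_{0-}]<\infty$, and there are a finite set $\CS\subset[0,\infty)$ containing $0$ and a $\vartheta>0$ such that the restriction of $F$ to $(0,\infty)\setminus\CS$ extends to a bounded holomorphic function on $\{z:\,\re z>0,\;|\im z|<\vartheta\dist(\re z,\CS)\}$.
\end{ass}

\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass} and let $T>0$. There is an algorithm which, given $n\ge1$, returns a piecewise polynomial function that is $2^{-n}$-accurate on $[0,T]$. It reads at most $Cn^p$ values of $F$, and the points of $\CS$, to at most $Cn^p$ binary digits, and it performs at most $Cn^p$ bit operations. The exponent $p$ is an absolute constant, and $C$ depends on $\alpha$, $T$ and the initial law.
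\end{thm}

\begin{rmk}
(a) The bound \eqref{eq:levy} is a quantitative form of the Skorokhod M1 convergence used in \cite{KRSS}. It gives an $L^1([0,T])$ error of order $\epsilon$, a pointwise error of order $\epsilon$ wherever $\Lambda$ is Lipschitz, and it places every jump within $2\epsilon$ of its true time.

\smallskip

\noindent(b) Assumption \ref{ass} puts no condition on $F$ at the points of $\CS$. It covers point masses, Gamma laws, and truncated profiles such as $1/\alpha-cx^a$ and $1/\alpha-ce^{-1/x}$. In particular, it covers all the examples of \cite{KRSS}. The appendix shows that finite smoothness cannot replace analyticity.

\smallskip

\noindent(c) In terms of the work $w$, the error is $\exp(-cw^{1/p})$. This is exponential convergence in the sense of $hp$-methods (cf.~\cite{SS}). Our exponents are far from optimal, and we report no implementation.
\end{rmk}

Theorem \ref{thm:main} is deduced from a statement for arbitrary initial laws, in which the constants do not depend on the law. Call $g:\rr\to[0,2^N]$ \emph{$N$-simple} if it has compact support, $\int g\le\alpha+1$, and $\rr$ is the union of at most $N$ intervals with rational endpoints on each of which $g$ is a rational polynomial of degree at most $N$. Put $F_g(x):=\int_{-\infty}^x g$.

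\begin{thm}\label{thm:general}
For all $\alpha,T>0$ there are $N_0,C<\infty$ with the following property. If $N\ge N_0$ and $g$ is $N$-simple, then the scheme of Definition \ref{def:scheme} stops after fewer than $N^{12}$ time steps, and its number of bit operations is polynomial in $N$ and the bit length of $g$. Its output is $(C\sqrt\delta+2^{-N})$-accurate on $[0,T]$ for every initial law and every $\delta\ge0$ such that
\begin{equation}\label{eq:data}
F_g(x-\delta)-\delta\le F(x)\le F_g(x+\delta)+\delta,\qquad x\in\rr.
\end{equation}
\end{thm}

The main obstacle is stiffness. A front of speed $c$ carries a boundary layer of width $1/c$, which relaxes in time $1/c^2$. Steps of that length cost $\int\dot\Lambda_t^2\,\dd t$ in total, and this diverges at a polynomial rate when $\Lambda$ leaves a jump like $t^{1/3}$. We use instead the second primitive $W$ of $1-u$, represent it by heat potentials of a trial boundary $\lambda$, and iterate
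\begin{equation}\label{eq:iter}
\lambda_t\;\longmapsto\;\lambda_t-2\,(\partial_xW+cW)(t,\lambda_t),
\end{equation}
with $c$ the current speed. The derivative of the memory kernel in \eqref{eq:iter} vanishes along lines of slope $c$. As a result, \eqref{eq:iter} is a contraction, also for complex $t$, as long as the \emph{relative} variation of the speed is small, however large the speed is. The number of steps is then governed by the number of oscillations of the speed, which we bound by counting the sign changes of $2c\,\partial_xW-u$. When the speed exceeds an exponentially large threshold, we freeze a piece of the liquid by hand and restart. The errors made in this way do not accumulate.

Several ingredients have classical antecedents. Integrated unknowns are standard for \eqref{eq:Stefan} (see \cite{FP,Mun}), and combinations of $u$ with its primitive appear in the comparison lemmas of \cite{BGTZ}. Kernels that vanish for linear boundaries are familiar from first passage problems \cite{Dur,BNR}. Qualitative analyticity of Stefan free boundaries is proved in \cite{Fri,PSS}, and level curve arguments for their shape go back at least to \cite{FJ}. The comparison with shifted initial data is taken from \cite{CRS}. The new points are the uniformity in the speed, the resulting count of steps, and the passage through blow-ups.

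\medskip

Section \ref{sec:prelim} introduces solutions with restarts and their heat potentials. Section \ref{sec:reg} contains the analyticity estimate (Subsection \ref{sub:ana}) and the oscillation bound (Subsection \ref{sub:osc}). In Section \ref{sec:scheme} we define the scheme and bound its error and its cost. Section \ref{sec:proofs} compares restarted solutions with $\Lambda$ and completes the proofs of Theorems \ref{thm:general} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Restarted solutions}

We fix $\alpha$, $T$ and an $N$-simple $g$. Let $\CB$ consist of $0$ and the breakpoints of $g$, and let $M$ be an integer with $M\ge\alpha+T+3$. All times below are at most $T+2$. Constants $C$ depend only on $\alpha$ and $T$, and $N$ is always large in terms of $\alpha$ and $T$. We use the parameters
\begin{equation}\label{eq:param}
\kappa=2^{-3N},\quad c_*=2^{4N},\quad \tau_0=\kappa^4,\quad \tau_1=\frac{\kappa^2}{100N},\quad \sigma=N^{-7},\quad \eta_0=2^{-N^{14}}.
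\end{equation}

Consider times $0=t_0<\dots<t_J\le s$, points $y_0,\dots,y_J$, and a function $L$ on $[0,s]$ that is Lipschitz on each \emph{phase} $[t_0,t_1),\dots,[t_J,s]$. Start Brownian particles with mass density $g$. Kill a particle if it lies in $(-\infty,L_t]$ at some time $t$, or in $(-\infty,y_j]$ at time $t_j$. Let $u(t,\cdot)\le2^N$ be the density of the survivors, with $u(0-,\cdot):=g$ and $L_{0-}:=0$. Set
\[
H(t,x):=\Big(x-F_g(\infty)+\int_x^\infty u(t,y)\,\dd y\Big)\one_{\{x\ge L_t\}},\qquad W(t,x):=\int_{-\infty}^xH(t,y)\,\dd y,
\]
and likewise with $t-$ in place of $t$.

\begin{dfn}\label{def:rs}
We call $L$ a \emph{restarted solution} for $g$ if:
\begin{enumerate}[(i)]
\item $L_t$ is the mass killed up to time $t$, for all $t$;
\item $H(t_j-,y_j)\ge\kappa$, $H(t_j-,\cdot)\le2\kappa$ on $(-\infty,y_j]$, and $L_{t_j}=y_j-H(t_j-,y_j)$, for all $j$;
\item $\dot L\le2^{-N}$ a.e.\ during the first $\tau_1$ time units of each phase, and $\dot L>c_*$ on a set of positive measure in each phase but the last.
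\end{enumerate}
\end{dfn}

By (i), $L$ is non-decreasing with values in $[0,\alpha+1]$, and $H(t,x)=\int_{L_t}^x(1-u(t,y))\,\dd y\ge-M$ for $x\ge L_t$. The value of $L_{t_j}$ in (ii) agrees with (i). Thus a restart removes all the mass to the left of $y_j$ and leaves an empty gap $[L_{t_j},y_j]$ of length between $\kappa$ and $2\kappa$. It replaces $H$ by $(x-L_{t_j})_+$ on $(-\infty,y_j]$ and does not change $H$ elsewhere. The increment
\[
\omega_j:=H(t_j,\cdot)-H(t_j-,\cdot)
\]
is bounded by $C$ and supported in $[0,L_{t_j}+2\kappa]$. By (iii), restarts are more than $\tau_1$ apart.

\begin{lem}\label{lem:start}
After a restart at $t_j$ satisfying (ii), there is a continuation to $[t_j,t_j+\tau_0]$ satisfying (i), with $\dot L\le\eta_0$. Moreover, any continuation satisfying (i) and $\dot L\le1$ on $[t_j,t']$, where $t'\le t_j+\tau_1$, has $\dot L\le2^{-N}$ there.
\end{lem}

\noindent\textbf{Proof.} Translate so that $t_j=0$ and $L_{t_j}=0$. Let $\lambda$ be a barrier with $\lambda_0=0$ and $0\le\dot\lambda\le1$, and let $t\le\tau_1$. The line of slope $1$ through $(t,\lambda_t)$ lies below $\lambda$ before time $t$ and above it afterwards. Hence the rate of killing by $\lambda$ at time $t$ is at most the rate of killing by this line. With $G$ the heat kernel, the explicit hitting density of a line bounds this rate by
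\[
2^N\int_\kappa^\infty\frac{x-\lambda_t+t}{t}\,G(t,x-\lambda_t)\,\dd x\le2^N\int_\kappa^\infty\frac{2x}{t}\,G(t,x/2)\,\dd x=2^{N+3}G(t,\kappa/2).
\]
The right-hand side is at most $2^{-N}$ for $t\le\tau_1$, and at most $\eta_0$ for $t\le\tau_0$. This proves the second claim. It also shows that the map from $\lambda$ to the killed mass preserves the above compact convex set of barriers on $[0,\tau_0]$. The map is $2^N$-Lipschitz in the supremum norm, so Schauder's theorem gives the first claim. \qed

\subsection{Heat potentials}

Write $G(\rho,x)=(2\pi\rho)^{-1/2}e^{-x^2/(2\rho)}$ and $\Phi(\rho,x)=\int_{-\infty}^xG(\rho,y)\,\dd y$. For a Lipschitz curve $\lambda$, integration of $\frac{\dd}{\dd r}\Phi(t-r,x-\lambda_r)$ gives
\begin{equation}\label{eq:jump}
\begin{split}
\frac12\int_s^t\partial_xG(t-r,x-\lambda_r)\,\dd r={}&\Phi(t-s,x-\lambda_s)-\int_s^tG(t-r,x-\lambda_r)\,\dd\lambda_r\\
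&-\one_{\{x>\lambda_t\}}-\tfrac12\one_{\{x=\lambda_t\}}.
\end{split}
\end{equation}
If $L$ is a restarted solution on $[0,s]$ and $\lambda$ is Lipschitz on $[s,s']$ with $\lambda_s=L_s$, we put
\begin{equation}\label{eq:Wlambda}
W^\lambda(t,x):=\big(G(t-s,\cdot)*W(s,\cdot)\big)(x)-\frac12\int_s^t\Phi(t-r,x-\lambda_r)\,\dd r,\qquad t\in[s,s'].
\end{equation}

\begin{lem}\label{lem:pot}
\begin{enumerate}[(a)]
\item A restarted solution satisfies $\partial_tH=\frac12\partial_{xx}H-\frac12\delta_{L_t}$ within each phase, and
\begin{equation}\label{eq:rep}
\begin{split}
W(t,x)={}&\int\Phi(t,x-y)H(0-,y)\,\dd y+\sum_{t_j\le t}\int\Phi(t-t_j,x-y)\,\omega_j(y)\,\dd y\\
&-\frac12\int_0^t\Phi(t-r,x-L_r)\,\dd r.
\end{split}
\end{equation}
\item If $(\partial_xW^\lambda+cW^\lambda)(t,\lambda_t)=0$ on $[s,s']$ for some constant $c$, then the continuation of $L$ by $\lambda$ satisfies Definition \ref{def:rs}(i).
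\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Since $\partial_{xx}W(s,\cdot)=\one_{(L_s,\infty)}-u(s,\cdot)$, the identity \eqref{eq:jump} yields
\[
\partial_{xx}W^\lambda=\one_{\{x>\lambda_t\}}-w,\qquad w(t,\cdot):=G(t-s,\cdot)*u(s,\cdot)-\int_s^tG(t-r,\cdot-\lambda_r)\,\dd\lambda_r.
\]

(a) Take $\lambda=L$ within a phase. The mass killed during $\dd r$ is $\dd L_r$ and is located at $L_r$, so $w=u$ by the strong Markov property. Integrating twice from $-\infty$ gives $W^L=W$. This is the stated equation for $H$, and \eqref{eq:rep} follows by adding the increments at the restarts.

(b) On $\{x<\lambda_t\}$, the function $W^\lambda$ solves the heat equation, decays at $-\infty$, and vanishes at time $s$. By the boundary condition and the trace inequality,
\[
\frac{\dd}{\dd t}\int_{-\infty}^{\lambda_t}(W^\lambda)^2=(\dot\lambda_t-c)\,W^\lambda(t,\lambda_t)^2-\int_{-\infty}^{\lambda_t}(\partial_xW^\lambda)^2\le\|\dot\lambda-c\|_\infty^2\int_{-\infty}^{\lambda_t}(W^\lambda)^2.
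\]
Hence $W^\lambda=0$ and $w=0$ on $\{x<\lambda_t\}$. The function $w$ is bounded, is continuous for $t>s$, and solves the heat equation on $\{x>\lambda_t\}$ with initial value $u(s,\cdot)$. It is therefore the density of the particles not killed by $\lambda$. Its integral is $\int u(s,\cdot)-(\lambda_t-\lambda_s)$, which proves (i). \qed

\medskip

We also need $\Phi$ at complex arguments. The standard Gaussian distribution function is bounded by $|e^{-z^2/2}|$ on $\{\re z\le0\}$. By symmetry we get, for $|\arg\rho|\le1/50$,
\begin{equation}\label{eq:complex}
|\Phi(\rho,z)|\le1+|e^{-z^2/(2\rho)}|,\qquad |e^{-z^2/(2\rho)}|\le\exp\Big(\frac{(\im z)^2-(\re z)^2/4}{|\rho|}\Big),
\end{equation}
and the summand $1$ can be dropped when $\re z\le-|\im z|$.

\section{Regularity of restarted solutions}\label{sec:reg}

\subsection{Analyticity at every speed}\label{sub:ana}

The small absolute constant $\theta>0$ in the next definition is fixed in the proof of Proposition \ref{prop:ana}.

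\begin{dfn}\label{def:adm}
Let $L$ be a restarted solution on $[0,s]$. A pair $(c,\Delta)\in[0,\infty)\times[\tau_0,1]$ is \emph{admissible} at $s$ if $[s-\Delta,s]$ lies in the last phase and, with $v:=\max(c,\Delta^{-1/2})$,
\begin{enumerate}[(a)]
\item $|\dot L-c|\le\theta v$ a.e.\ on $[s-\Delta,s]$;
\item $c^2\Delta\le1$ or $\dist(L_s,\CB)\ge c\Delta/2$.
\end{enumerate}
\end{dfn}

We first bound the contribution of the past before time $s-\Delta$.

\begin{lem}\label{lem:far}
\begin{enumerate}[(a)]
\item If $(c,\Delta)$ is admissible at $s$ and $\ell:=v\Delta$, then $U(t,\cdot):=G(t-s+\Delta,\cdot)*W(s-\Delta,\cdot)$ is holomorphic and bounded by $e^{CN}$ on $\{|t-s|<\Delta/100,\;|x-L_s|<\ell/100\}$.
\item If $s\ge t_J+\tau_1$, $L_s<x_0\le M$ and $\ell:=\min(x_0-L_s,\kappa^2+\dist(x_0,\CB))$, then $W(s,\cdot)$ extends holomorphically to $\{|x-x_0|<\ell/100\}$ with the bound $e^{CN}$.
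\end{enumerate}
\end{lem}

\noindent\textbf{Proof. (a).} The function $U$ is given by \eqref{eq:rep} with the last integral stopped at $s-\Delta$. It is a superposition of the functions $\Phi(t-r,x-y)$ over source points $(r,y)$ with $r\le s-\Delta$, and $\rho=t-r$ satisfies $|\arg\rho|\le1/50$ and $|\rho|\ge\Delta/2$. There are at most $C/\tau_1\le e^{CN}$ restarts, and the linear growth of $H(0-,\cdot)$ is absorbed by the Gaussian decay in \eqref{eq:complex}. It therefore suffices to bound $\Phi$.

If $c^2\Delta\le1$, then $(\im x)^2\le\Delta$ and \eqref{eq:complex} gives $|\Phi|\le C$. Now let $c^2\Delta>1$, so that $c>1$ and $\ell=c\Delta$. By \eqref{eq:complex}, $|\Phi|\le2$ for all sources with $|y-L_s|\ge\ell/2$. This covers the sources on the curve $L$, because $L_{s-\Delta}\le L_s-(1-\theta)\ell$. It also covers the $\omega_j$ if $\ell>100\kappa$. If $\ell\le100\kappa$, we use that $\dot L\ge1-\theta$ on $[s-\Delta,s]$, which forces $s-\Delta\ge t_J+\tau_1$ by Definition \ref{def:rs}(iii). Then $|\rho|\ge\tau_1$ for all the $\omega_j$, and $|\Phi|\le1+e^{\kappa^2/\tau_1}\le e^{CN}$.

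It remains to treat the initial data on $|y-L_s|<\ell/2$. There $H(0-,\cdot)$ is a polynomial of degree at most $N+1$, bounded by $C$. By Bernstein's inequality it is bounded by $e^{CN}$ on the complex disc with this interval as a diameter. We replace the interval of integration by the two segments joining its endpoints to $x$. On them $|\im(x-y)|\le|\re(x-y)|/2$, so again $|\Phi|\le2$.

\smallskip

\noindent\textbf{(b).} The argument is the same, with $x_0$ in place of $L_s$ and real $\rho$. The sources on the curve lie to the left of $x_0-\ell$. The $\omega_j$ lie to the left of $x_0-\ell/2$ if $\ell>100\kappa$, and in any case have $\rho\ge\tau_1$. For the initial data, either $\ell\le2\kappa^2\le2\sqrt s$, or $H(0-,\cdot)$ is a polynomial on $|y-x_0|<\ell/2$. \qed

\medskip

The following is our key estimate. It turns control of the speed on a past interval into analyticity on a disc whose relative size does not depend on the speed.

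\begin{prop}\label{prop:ana}
There are absolute constants $0<\theta<\theta_1<1/1000$ with the following property. Let $(c,\Delta)$ be admissible at $s$ and put $h:=\sigma\Delta/4$.
\begin{enumerate}[(a)]
\item $L$ continues to a restarted solution on $[0,s+h]$ with no new restart. On $(s-4h,s+h]$ it agrees with a function that is holomorphic in $\{|t-s|<4h\}$ and satisfies $|\dot L-c|\le\theta_1v$ there.
\item For Lipschitz $q$ on $[s,s+h]$ with $q(s)=0$, let $\lambda:=L_s+q$ and
\[
\CT q(t):=q(t)-2(\partial_xW^\lambda+cW^\lambda)(t,\lambda_t).
\]
If $|\dot q-c|\le40\theta_1v$, then $\|\CT q-q^*\|_\infty\le\frac1{100}\|q-q^*\|_\infty$, where $q^*:=L-L_s$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.} We translate $(s,L_s)$ to the origin and rescale time by $\Delta$, space by $\sqrt\Delta$, and $W$ by $\Delta$. Then $\Delta=1$ and $v=\max(c,1)$. Since $\Delta\ge\tau_0$, the rescaled $U$ is still bounded by $e^{CN}$ on $\{|t|<1/100,\,|x|<v/100\}$. Below, $C'$ denotes absolute constants. Put
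\[
K:=G+c\Phi,\qquad \Psi:=\partial_xU+cU,\qquad R[\lambda](t):=\Psi(t,\lambda_t)-\frac12\int_{-1}^tK(t-r,\lambda_t-\lambda_r)\,\dd r.
\]
For a real curve $\lambda$ that continues $L$, the quantity $R[\lambda](t)$ equals $(\partial_xW^\lambda+cW^\lambda)(t,\lambda_t)$. In particular, $R[L]=0$ on $(-1,0]$. The choice of $K$ is dictated by
\begin{equation}\label{eq:Kx}
\partial_xK(\rho,x)=(c-x/\rho)\,G(\rho,x).
\end{equation}

\smallskip

\noindent\emph{Step 1: the kernel.} Let $\theta\le\beta\le1/100$. Consider a path from $-1$ to $t$, of length at most $2$, that runs along the real axis and then along a segment with argument in $[-\pi/6,\pi/6]$. Suppose that $|\dot\lambda-c|\le\beta v$ on the path. For $r$ on the path, $\rho:=t-r$ has $|\arg\rho|\le\pi/6$, and the arc length from $r$ to $t$ is at most $2|\rho|$. Thus $\lambda_t-\lambda_r=(c+z)\rho$ with $|z|\le2\beta v$. If $c\ge1$, then $\re((c+z)^2\rho)\ge\frac23c^2|\rho|$. If $c<1$, then $|(c+z)^2\rho|\le3$. In both cases $|G(\rho,\lambda_t-\lambda_r)|\le C'|\rho|^{-1/2}e^{-v^2|\rho|/3}$, and \eqref{eq:Kx} gives
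\begin{equation}\label{eq:small}
\int_{-1}^t|\partial_xK(t-r,\lambda_t-\lambda_r)|\,|\dd r|\le C'\beta v\int_0^\infty\rho^{-1/2}e^{-v^2\rho/6}\,\dd\rho\le C'\beta.
\end{equation}
Next, define $\Xi(t,x):=(\partial_t\Psi+c\,\partial_x\Psi)(t,x)-\frac12K(t+1,x-L_{-1})$. Taking $\rho$ as the variable of integration and differentiating, we obtain
\begin{equation}\label{eq:deriv}
\frac{\dd}{\dd t}R[\lambda]=\Xi(t,\lambda_t)+(\dot\lambda_t-c)\,\partial_x\Psi(t,\lambda_t)-\frac12\int_{-1}^t\partial_xK(t-r,\lambda_t-\lambda_r)\,(\dot\lambda_t-\dot\lambda_r)\,\dd r.
\end{equation}
This holds a.e.\ for real Lipschitz curves. It also holds when $\lambda$ is Lipschitz on the real part of the path and holomorphic in a sector containing the segment. To see this, parametrize the segment linearly, and integrate by parts on both parts of the path. The boundary terms at the corner cancel.

\smallskip

\noindent\emph{Step 2: the contribution of the past.} For $t\in(-1,0]$ and $x\le L_t$ we have $W=0$, and hence $U(t,x)=\frac12\int_{-1}^t\Phi(t-r,x-L_r)\,\dd r\in[0,\frac12]$. Since $\dot L\le2v$, the function
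\[
(a,b)\longmapsto U\big(\!-a,-v(2a+b)\big)
\]
is bounded by $1$ for real $a,b\in[0,1/400)$, and by $e^{CN}$ for complex $|a|,|b|<1/400$. In the unit disc slit along $[0,1)$, the harmonic measure of the circle seen from $z$ is at most $C'\sqrt{|z|}$. We apply the two-constants theorem first in $a$ and then in $b$, and find that $|U|\le e^2$ for $|t|,|x|/v<1/(CN^2)$. By Cauchy's estimates, the derivatives of $U$ of order at most three in the variables $(t,x/v)$ are bounded by $CN^6$ on half of this polydisc. Also, $K(t+1,x-L_{-1})$ is bounded by $C'v$ for $|t|,|x|/v<1/100$, by \eqref{eq:complex} and $|L_{-1}+c|\le\theta v$. Therefore $\partial_x\Psi$ and $\Xi/v$ oscillate by at most $CN^6\sigma\le\theta$ on
\[
P:=\{|t|<8\sigma,\;|x|<16\sigma v\}.
\]

We now evaluate them at the origin. For $t\le0$ and $x<L_t$ we have $\partial_x\Psi=\frac12\int_{-1}^t\partial_xK(t-r,x-L_r)\,\dd r$. Letting $x\uparrow L_t$ and using \eqref{eq:jump},
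\[
\partial_x\Psi(t,L_t)=\frac12+\frac12\int_{-1}^t\partial_xK(t-r,L_t-L_r)\,\dd r,
\]
which is within $C'\theta$ of $\frac12$ by \eqref{eq:small}. Then \eqref{eq:deriv} and $R[L]=0$ give $|\Xi(t,L_t)|\le C'\theta v$ for a.e.\ $t<0$, and so at $t=0$ by continuity. We conclude that
\begin{equation}\label{eq:onP}
|1-2\partial_x\Psi|\le C'\theta\quad\text{and}\quad|\Xi|\le C'\theta v\qquad\text{on }P.
\end{equation}

\smallskip

\noindent\emph{Step 3: the contraction.} Let $\Sigma$ be the open sector with vertex $-2\sigma$, radius $4\sigma$ and half-angle $\pi/6$ about the positive direction. It contains $\{|t|<\sigma\}$. Let $\mathcal C_\beta$ be the set of functions $\lambda$ that equal $L$ on $[-1,-2\sigma]$, are continuous at $-2\sigma$, and are holomorphic in $\Sigma$ with $|\dot\lambda-c|\le\beta v$. This set is convex and complete in the supremum norm, and $(t,\lambda_t)\in P$ for $t\in\Sigma$. The function $\CT\lambda:=\lambda-2R[\lambda]$ is holomorphic in $\Sigma$, and tends to $L_{-2\sigma}$ at the vertex because $R[L](-2\sigma)=0$. By \eqref{eq:small}, \eqref{eq:deriv} and \eqref{eq:onP}, there is an absolute $C_1\ge1$ such that
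\begin{equation}\label{eq:contr}
\Big|\frac{\dd}{\dd t}\CT\lambda-c\Big|\le C_1(\theta+\beta^2)v,\qquad \|\CT\lambda-\CT\mu\|_\infty\le C_1\beta\,\|\lambda-\mu\|_\infty
\end{equation}
for $\lambda,\mu\in\mathcal C_\beta$. For the second bound, differentiate along the segment from $\lambda$ to $\mu$; the derivative has norm at most $|1-2\partial_x\Psi|+2\int|\partial_xK|\,|\dd r|$. The same proof gives the second bound for real Lipschitz curves with $|\dot\lambda-c|\le\beta v$ that continue $L$ from time $-2\sigma$ or from time $0$.

Put $\theta_1:=2C_1\theta$, and fix $\theta$ so small that $\theta_1^2\le\theta$ and $40C_1\theta_1\le1/100$. Then $\CT$ is a contraction of $\mathcal C_{\theta_1}$. Its fixed point is real on the real axis by symmetry, and it equals $L$ on $[-2\sigma,0]$ by the real contraction property. By Lemma \ref{lem:pot}(b), it continues $L$ in accordance with Definition \ref{def:rs}(i). Its derivative is continuous, so the second claim of Lemma \ref{lem:start} shows that Definition \ref{def:rs}(iii) persists. This proves (a). Part (b) is the real contraction property with $\beta=40\theta_1$. \qed

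\subsection{Oscillations of the speed}\label{sub:osc}

We use the following theorem of \textsc{Angenent} \cite{Ang}. Suppose that $w$ is a bounded solution of $\partial_tw=\frac12\partial_{yy}w+b(t,y)w$ on a rectangle, with $b$ bounded, and that $w$ does not vanish on the lateral sides. Then, after the initial time, the number of zeros of $w(t,\cdot)$ is finite and non-increasing, and it drops strictly across each time at which there is a multiple zero.

\begin{prop}\label{prop:osc}
Let $L$ be a restarted solution which, in each phase, is analytic from time $t_j+\tau_0$ on. Then $J\le2N^2$, and $\dot L$ takes each value $c>2^{-N}$ at most $5N^2$ times in the interiors of the phases.
\end{prop}

\noindent\textbf{Proof.} Put $Z:=2cH-u$, and let $n_c(t)$ be the number of sign changes of $Z(t,\cdot)$ on $(L_t,\infty)$. Initially $Z$ has at most $N$ polynomial pieces of degree at most $N+1$, so $n_c(0-)\le2N^2$.

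Within a phase, $Z$ solves the heat equation on $\{x>L_t\}$, vanishes on the boundary, and grows linearly. It thus evolves under the transition kernel of Brownian motion killed at $L$. This evolution is a pointwise limit of compositions of Gaussian convolutions and multiplications by indicators of half-lines. Neither operation increases the number of sign changes \cite{Kar}, so $n_c$ is non-increasing within each phase.

After time $t_j+\tau_0$, the function $Z$ is smooth up to the boundary, where $\partial_xH=1$ and $\partial_xu=2\dot L$. Hence
\[
\partial_xZ(t,L_t)=2(c-\dot L_t).
\]
The odd extension of $w(t,y):=e^{\dot L_ty}Z(t,L_t+y)$, $y\ge0$, solves $\partial_tw=\frac12\partial_{yy}w+(\ddot L_t|y|-\frac12\dot L_t^2)w$. It does not vanish for large $|y|$, because $u$ is bounded and $H\ge x-M$. It has a multiple zero at $y=0$ whenever $\dot L_t=c$. By Angenent's theorem, all its zeros are simple outside a discrete set of times, and their number is then $2n_c(t)+1$. Consequently, $n_c$ drops by at least one each time $\dot L=c$.

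A restart makes $Z$ positive on $(L_{t_j},y_j)$ and leaves it unchanged to the right of $y_j$. It therefore raises $n_c$ by at most one. For $c=c_*$ it does not raise $n_c$ at all: since $2c_*H(t_j-,y_j)\ge2^{N+1}$ and $u\le2^N$, the function $Z$ is positive on a right neighborhood of $y_j$. By Definition \ref{def:rs}(iii), $\dot L$ takes the value $c_*$ in every phase but the last. Thus $J\le2N^2$. For general $c$, the number of drops is at most $2N^2+J+1\le5N^2$. \qed

\section{The time-stepping scheme}\label{sec:scheme}

\subsection{Definition}

On a compact interval, let $\Pi_k$ be the discrete de la Vall\'ee Poussin operator. To define it, map the interval to $[-1,1]$ and substitute $\cos\xi$ for the variable. Then convolve with twice the Fej\'er kernel of degree $2k-1$ minus the Fej\'er kernel of degree $k-1$, replacing the integral by the average over $4k$ equally spaced angles. The result is a polynomial of degree less than $2k$. The operator $\Pi_k$ reproduces polynomials of degree at most $k$. It has norm at most $3$ in the supremum norm, because the Fej\'er kernels are non-negative with discrete mean $1$.

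The scheme stores piecewise polynomials $\hL$ and $\widehat\omega_j$. We write $\hW$ for the right-hand side of \eqref{eq:rep} computed from them. We write $\widehat\CT$ for the map of Proposition \ref{prop:ana}(b) computed from $\hW$ and $\hL_s$. Put $D:=N^{15}$ and $\eta_k:=\kappa^{-3k}\eta_0$.

\begin{dfn}\label{def:scheme}
The scheme begins with a restart at time $0$ and stops once time $T+1$ is reached. Its two operations are as follows.

\smallskip

\noindent\emph{Restart at time $t$, after $k$ operations.} If $t=0$, put $\hH:=H(0-,\cdot)$. Otherwise put $\hH:=0$ on $[0,\hL_{t-}+2\eta_k]$, and cover the rest of $[0,M]$ by consecutive intervals $[x,x+\varrho(x)/1000]$, where
\[
\varrho(x):=\min\big(x-\hL_{t-},\,\kappa^2+\dist(x,\CB)\big).
\]
On each of them put $\hH:=\Pi_D\,\partial_x\hW(t-,\cdot)$. Choose $y$ with $\hH(y)\ge\frac54\kappa$ and $\hH\le\frac74\kappa$ on $[0,y]$. Set $\hL:=y-\hH(y)$ on $[t,t+\tau_0]$ and $\widehat\omega(x):=((x-\hL_t)_+-\hH(x))\one_{[0,y]}(x)$. Continue with a step at time $t+\tau_0$.

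\smallskip

\noindent\emph{Step at time $s$, in a phase that began at $t_j$.} Let $c$ be the positive part of the left derivative of $\hL$ at $s$. Choose the largest $\Delta\in\{\tau_0,2\tau_0,4\tau_0,\dots\}$ with $\Delta\le\min(1,s-t_j)$ such that
\begin{equation}\label{eq:test}
\big|\tfrac{\dd}{\dd t}\hL-c\big|\le\tfrac\theta2\max(c,\Delta^{-1/2})\;\text{ on }[s-\Delta,s],\quad\text{and}\quad c^2\Delta\le1\;\text{ or }\;\dist(\hL_s,\CB)\ge c\Delta.
\end{equation}
On $[s,s+h]$, where $h:=\sigma\Delta/4$, put $q_0(t):=c(t-s)$ and
\[
q_i:=\Pi_i\widehat\CT q_{i-1}-\big(\Pi_i\widehat\CT q_{i-1}\big)(s),\qquad i=1,\dots,D.
\]
Set $\hL:=\hL_s+q_D$ on $[s,s+h]$. If $\max\dot q_D\ge2c_*$, continue with a restart at time $s+h$. Otherwise continue with a step at time $s+h$.
\end{dfn}

All sampled values are computed to within $\eta_0$. Nodes, interval endpoints and coefficients are rounded to polynomially many bits, enough to change each polynomial by less than $\eta_0$ in $C^1$, and $q_i(s)=0$ is kept exact.

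\subsection{Error propagation}

The scheme follows a restarted solution whose restart times and points it selects itself.

\begin{prop}\label{prop:err}
Let $k\le N^{12}$. The first $k$ operations (or all of them, if the scheme stops earlier) are well defined. There is a restarted solution $L$ with the same restart times and points which, in each phase, is analytic from time $t_j+\tau_0$ on, and for which
\begin{equation}\label{eq:err}
|\hL-L|\le\eta_k,\qquad|\widehat\omega_j-\omega_j|\le\eta_k,\qquad\big|\tfrac{\dd}{\dd t}\hL-\dot L\big|\le\kappa^{10}\;\text{ a.e.}
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Note that $\eta_k\le\kappa^{20}$ for $k\le N^{12}$. We argue by induction on $k$. For $\rho>0$ and real $x,x'$,
\[
|G(\rho,x)-G(\rho,x')|\le\min\big(\rho^{-1/2},|x-x'|/\rho\big),\qquad|\Phi(\rho,x)-\Phi(\rho,x')|\le\rho^{-1/2}|x-x'|.
\]
In \eqref{eq:rep}, replace $L$ and $\omega_j$ by $\hL$ and $\widehat\omega_j$, and move $x$ by at most $\eta_k$. Let $c\le2c_*$. The contribution of the curve to $\partial_xW+cW$ then changes by at most $C\eta_k(\log(1/\eta_k)+c)$. Each of the other, at most $k+1$, terms changes by at most $C\eta_k(\tau_0^{-1/2}+c)$, since we evaluate it at least $\tau_0$ after its source time. The total is at most $CN^{14}\kappa^{-2}\eta_k$. Together with the evaluation and rounding errors, this shows that all sampled values of $\widehat\CT q$ and $\partial_x\hW$ are within
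\[
\zeta:=\eta_{k+1}/100
\]
of those of $\CT q$ and $\partial_xW$.

\smallskip

\noindent\emph{A step.} No restart has been triggered in the current phase, so $c\le2c_*$ and $-\kappa^{10}\le\frac{\dd}{\dd t}\hL\le2c_*$ there. Since $\tau_0^{-1/2}=2^{2N}c_*$, the value $\Delta=\tau_0$ passes \eqref{eq:test}. By \eqref{eq:err}, the chosen pair $(c,\Delta)$ is admissible, and Proposition \ref{prop:ana} continues $L$ to $[0,s+h]$. Let $p_i$ be the Taylor polynomial of $q^*$ at $s$ of degree $i\ge1$. By Proposition \ref{prop:ana}(a), on $[s,s+h]$,
\[
|q^*-p_i|\le\tfrac43\theta_1vh\,4^{-i},\qquad|\dot q^*-\dot p_i|\le\tfrac43\theta_1v\,4^{-i},\qquad|\dot p_i-c|\le\tfrac43\theta_1v.
\]
We claim that $e_i:=\|q_i-q^*\|_\infty$ satisfies
\begin{equation}\label{eq:ei}
e_i\le13\,\theta_1vh\,4^{-i}+7\zeta\qquad\text{and}\qquad|\dot q_i-c|\le40\,\theta_1v.
\end{equation}
This is clear for $i=0$. The operator $\varphi\mapsto\Pi_i\varphi-(\Pi_i\varphi)(s)$ has norm at most $6$ and fixes $p_i$. So \eqref{eq:ei} for $i-1$ and Proposition \ref{prop:ana}(b) give
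\[
e_i\le6\big(e_{i-1}/100+\zeta\big)+7\cdot\tfrac43\theta_1vh\,4^{-i},
\]
which implies the first bound. Markov's inequality for polynomials yields
\[
|\dot q_i-\dot p_i|\le8i^2\big(15\,\theta_1v\,4^{-i}+7\zeta/h\big).
\]
Since $i^24^{-i}\le\frac14$, $h\ge\kappa^5$ and $\zeta\le\kappa^{20}$, the second bound follows. For $i=D$, the same estimates and $v\le\kappa^{-2}$ give $e_D\le\eta_{k+1}/2$ and $|\dot q_D-\dot q^*|\le\kappa^{10}$. This proves \eqref{eq:err} for $k+1$.

\smallskip

\noindent\emph{A restart.} If $t>0$, the restart was triggered by $\frac{\dd}{\dd t}\hL\ge2c_*$. Thus $\dot L>c_*$ on an interval, as Definition \ref{def:rs}(iii) requires, and the phase has lasted longer than $\tau_1$. On the interval with left endpoint $x$, Lemma \ref{lem:far}(b) applies with $\ell\ge\varrho(x)/2\ge\eta_0$. It shows that $H(t-,\cdot)$ is holomorphic and bounded by $e^{CN}/\eta_0$ on the disc of radius $\varrho(x)/400$ about $x$. Its Taylor polynomial of degree $D$ is therefore within $\eta_0$ of it on the interval, and $|\hH-H(t-,\cdot)|\le3\zeta+4\eta_0$ there. To the left of $\hL_{t-}+2\eta_k$ we have $|H(t-,\cdot)|\le3\cdot2^N\eta_k$. Hence $|\hH-H(t-,\cdot)|\le\eta_{k+1}/4$ on $[0,M]$, and trivially so if $t=0$.

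Now $H(t-,\cdot)$ is Lipschitz on $[0,M]$, is non-positive at $0$, and exceeds $1$ at $M$. So a point $y$ as required exists, and it satisfies Definition \ref{def:rs}(ii). We continue $L$ by Lemma \ref{lem:start}, and \eqref{eq:err} follows for $k+1$. \qed

\subsection{Number of steps and cost}

\begin{prop}\label{prop:cost}
The scheme stops after fewer than $N^{12}$ operations. Its number of bit operations is polynomial in $N$ and the bit length of $g$.
\end{prop}

\noindent\textbf{Proof.} Consider the first $k\le N^{12}$ operations and the solution $L$ of Proposition \ref{prop:err}. We show that $k\le CN^{11}$. Let $c_i:=\frac\theta8(1+\frac\theta8)^i$, where $i$ runs from $0$ to the first index with $c_i\ge3c_*$. There are at most $CN$ such levels. We call the following times \emph{exceptional}:
\begin{itemize}
\item the times $t_j$ and $t_j+\tau_0$, and the final time;
\item the times at which $\dot L$ equals some $c_i$;
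\item for each point of $\CB$, the first time at which $L$ reaches or passes it.
\end{itemize}
By Proposition \ref{prop:osc}, there are at most $CN^3$ exceptional times.

Let $a<b$ be consecutive exceptional times, and suppose that a step starts at $s\in(a,b)$. Since $\dot L_s<3c_*$, either $\dot L<c_0$ on $(a,b)$, or $c_i<\dot L<c_{i+1}$ on $(a,b)$ for some $i$. We check that every $\Delta\ge\tau_0$ with $2\Delta\le\min(1,s-a,b-s)$ passes \eqref{eq:test}. The first condition follows from \eqref{eq:err} in both cases. In the first case, $c^2\Delta\le1$. In the second case, $L$ moves by at least $2c_i\Delta$ on each side of $s$ without meeting $\CB$, so $\dist(\hL_s,\CB)\ge2c_i\Delta-\kappa^{10}\ge c\Delta$. The step therefore has length at least
\[
\frac\sigma{16}\max\big(\tau_0,\min(1,s-a,b-s)\big).
\]
It follows that at most $C\sigma^{-1}\log(1/\tau_0)\le CN^8$ steps start in $[a,b)$. Hence $k\le CN^{11}<N^{12}$.

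\smallskip

We turn to the cost. A restart uses at most $CN^{14}$ intervals, because $\int\dd x/\varrho(x)\le C(\log(1/\eta_0)+N\log(1/\kappa))$. So the scheme stores polynomially many polynomials of degree less than $2D$, and takes polynomially many samples. The tests and the choice of $y$ are sign determinations for rational polynomials in one variable, which take polynomial time.

Each sample is a sum of polynomially many integrals of two types. The first type is $\int\Phi(t-r,x-p(r))\,\dd r$, or the same with $G$, where $p$ is a polynomial. Substitute $r=t-\xi^2$ and discard $\xi<\eta_0^2$. The Gaussian argument $z=(x-p(t-\xi^2))/\xi$ is a Laurent polynomial in $\xi$. The set $\{|z|\le N^8\}$ is a union of polynomially many intervals, whose endpoints are found by root isolation. Off this set, replace the Gaussian density and distribution function by $0$ or $1$. On it, replace them by their Taylor polynomials of degree $CN^{16}$. Either replacement causes an error of at most $e^{-N^{16}/2}$, and what remains is the integral of a Laurent polynomial. The second type is $\int\Phi(\rho,x-y)p(y)\,\dd y$, or the same with $G$. It is treated in the same way, with $z$ affine in $y$. Polynomially many bits suffice throughout. \qed

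\section{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}\label{sec:proofs}

\subsection{Comparison of restarted solutions}

Restarts only kill additional particles, so every restarted solution satisfies
\begin{equation}\label{eq:super}
\Gamma_{F_g}[L]\le L.
\end{equation}
The next lemma gives a bound in the opposite direction, which does not depend on the number of restarts.

\begin{lem}\label{lem:comp}
Let $L$ be a restarted solution for $g$. If $\beta$ is non-decreasing and right-continuous with $\Gamma_{F_g}[\beta]+3\kappa\le\beta$, then $L\le\Gamma_{F_g}[\beta]$.
\end{lem}

\noindent\textbf{Proof.} It suffices to show that $L\le\beta$ and $y_j\le\beta_{t_j}$ for all $j$, since then every particle killed in Definition \ref{def:rs} is also killed by the barrier $\beta$. Suppose that this holds before time $t_j$, and put $x:=\beta_{t_j}\ge L_{t_j-}$. The quantity $x-H(t_j-,x)$ is the mass that was killed before $t_j$ or lies to the left of $x$ at time $t_j$. It is thus at most $\Gamma_{F_g}[\beta]_{t_j}\le x-3\kappa$. So $H(t_j-,x)\ge3\kappa$, and $y_j<x$ by Definition \ref{def:rs}(ii). Within the following phase, as long as $L\le\beta$, we have $L\le\Gamma_{F_g}[\beta]\le\beta-3\kappa$. Since $L$ is continuous there and $\beta$ is non-decreasing, $L$ never reaches $\beta$. \qed

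\begin{lem}\label{lem:stab}
Let $3\kappa\le a\le1$ be rational, and let $L^1$ and $L^2$ be restarted solutions on $[0,T+1]$ for $g(\cdot-a)$ and $g$, each with at most $2N^2+1$ restarts. Put $\epsilon:=C\sqrt{a+N^2\kappa}$, with $C$ large enough, and assume $\epsilon\le1$. Then
\[
L^1_t\le L^2_t\le L^1_{t+\epsilon}+\epsilon,\qquad t\in[0,T].
\]
\end{lem}

\noindent\textbf{Proof.} By \eqref{eq:super}, $\Gamma_{F_g(\cdot-a)}[L^2+a]=\Gamma_{F_g}[L^2]\le L^2$. Lemma \ref{lem:comp} with $\beta=L^2+a$ gives $L^1\le L^2$ on $[0,T+1]$.

Let $H^1,H^2$ be the associated functions, $Y:=H^1-H^2$ and $I(t):=\int Y(t,x)_+\,\dd x$. The function $Y(t,\cdot)$ has Gaussian tails, and $I(0-)\le Ca$. For $\nu>0$, let $\chi$ be a smooth convex function with $\chi(0)=0$, $\chi'=1$ on $[0,\infty)$ and $\chi'=0$ on $(-\infty,-\nu]$. Between restarts, Lemma \ref{lem:pot}(a) gives $\partial_tY=\frac12\partial_{xx}Y-\frac12\delta_{L^1_t}+\frac12\delta_{L^2_t}$. Moreover, $Y(t,L^1_t)=0$ because $L^1\le L^2$. As $Y$ is Lipschitz in $x$, the chain rule applies and yields
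\[
\frac{\dd}{\dd t}\int\chi(Y)\,\dd x\le-\frac12\chi'(0)+\frac12\chi'\big(Y(t,L^2_t)\big)\le0.
\]
Letting $\nu\downarrow0$, we see that $I$ is non-increasing between restarts.

A restart of $L^2$ lowers $H^2$ by at most $2\kappa$, and only on $[0,M]$. After a restart of $L^1$, we have $Y=0$ to the left of $L^1_t$ and $Y\le2\kappa+M$ on the gap, whose length is at most $2\kappa$, while $Y$ is unchanged further to the right. (If both restart at once, treat $L^2$ first.) So each restart raises $I$ by at most $C\kappa$, and
\[
I(t)\le\overline I:=C(a+N^2\kappa),\qquad t\in[0,T+1].
\]

Now fix $t\le T$, put $y:=L^2_t$, and suppose that $L^1_{t+\epsilon}<y-\epsilon$. For $r\ge t$ we have $H^2(r,\cdot)=0$ on $(-\infty,y]$, so $\int_{-\infty}^yH^1(r,x)_+\,\dd x\le\overline I$. Choose a smooth $\varphi:\rr\to[0,1]$ with $\varphi=1$ on $(-\infty,y-\epsilon]$, $\varphi=0$ on $[y,\infty)$ and $|\varphi''|\le C/\epsilon^2$. For $r\in[t,t+\epsilon]$ we have $\varphi(L^1_r)=1$ and $H^1(r,L^1_r)=0$. Hence, between restarts,
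\[
\frac{\dd}{\dd r}\int\chi(H^1)\,\varphi\,\dd x\le-\frac12+\frac12\int\chi(H^1)\,\varphi''\,\dd x.
\]
A restart raises $\int H^1_+\varphi\,\dd x$ by at most $2\kappa^2$. Letting $\nu\downarrow0$ and integrating over $[t,t+\epsilon]$, we obtain $0\le2\overline I-\epsilon/2+C\overline I/\epsilon$. This is false when $\epsilon\le1$ is a large enough multiple of $\overline I^{1/2}$. \qed

\subsection{Proof of Theorem \ref{thm:general}}

The bounds on the number of steps and on the cost are Proposition \ref{prop:cost}. For the error bound, we may assume that $\delta$ is small, since otherwise \eqref{eq:levy} is trivial for large $C$. We may also assume that $\delta$ is rational, by increasing it by less than $\kappa$. Put $a:=2\delta+3\kappa$. Let $L$, $L^-$ and $L^+$ be the restarted solutions that Propositions \ref{prop:err} and \ref{prop:cost} provide for $g$, $g(\cdot-a)$ and $g(\cdot+a)$. Only $L$ is approximated by the scheme; the other two serve for comparison.

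By \eqref{eq:data},
\[
\Gamma_{F_g(\cdot-a)}[\Lambda+a-\delta]=\Gamma_{F_g}[\Lambda-\delta]\le\Gamma_F[\Lambda]+\delta=\Lambda+\delta.
\]
Lemma \ref{lem:comp} with $\beta=\Lambda+a-\delta$ therefore gives $L^-\le\Lambda+\delta$. Next, \eqref{eq:data} and \eqref{eq:super} yield
\[
\Gamma_F[L^++\delta]\le\Gamma_{F_g(\cdot+a)}[L^+]+\delta\le L^++\delta.
\]
As $\Gamma_F$ is monotone, all its iterates started from $0$ lie below $L^++\delta$. Hence $\Lambda\le L^++\delta$ on $[0,T]$.

By Proposition \ref{prop:osc}, Lemma \ref{lem:stab} applies to the pairs $(L^-,L)$ and $(L,L^+)$. With its $\epsilon$, we find for $t\in[0,T]$ that
\[
L_t\le L^-_{t+\epsilon}+\epsilon\le\Lambda_{t+\epsilon}+\epsilon+\delta\qquad\text{and}\qquad\Lambda_{t-\epsilon}\le L^+_{t-\epsilon}+\delta\le L_t+\epsilon+\delta,
\]
where the second bound is needed only for $t\ge\epsilon$. Finally, $|\hL-L|\le\kappa^{20}$, and $\epsilon+\delta+\kappa^{20}\le C\sqrt\delta+CN2^{-3N/2}\le C\sqrt\delta+2^{-N}$. \qed

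\subsection{Proof of Theorem \ref{thm:main}}

In this proof, constants may depend on the initial law, and we may assume that $n$ is large. Put $\delta:=2^{-3n}$. By Markov's inequality, there is an integer $x_1\le C/\delta$ with $F(\infty)-F(x_1)\le\delta$.

Enclose each point of $\CS$ in a dyadic interval of length $\delta$ whose endpoints are at least $\delta/4$ away from it. On this interval, let $g$ be a non-negative constant that gives the interval its correct mass up to an error $\delta$. Divide the rest of $[0,x_1]$ into $O(n)$ intervals, each shorter than $\min(\vartheta,1)/10$ times its distance from $\CS$. By Assumption \ref{ass} and Cauchy's estimates, on each of them $F'\le C/\delta$, and $F$ is within $C2^{-k}$ of a polynomial of degree $k$. By Markov's inequality for polynomials, for some $k=O(n)$ the derivative of $\Pi_kF$, computed from values of $F$ with $O(n)$ digits, is within $\delta/x_1$ of $F'$. Let $g$ be this derivative plus $\delta/x_1$. Put $g:=0$ elsewhere.

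Then $0\le g\le C/\delta$, and $|F_g-F|\le C\delta$ outside the intervals around $\CS$. Hence \eqref{eq:data} holds with $C\delta$ in place of $\delta$. Moreover, $g$ is $N$-simple for some $N$ with $n+1\le N\le Cn$, and its bit length is polynomial in $n$. By Theorem \ref{thm:general}, the scheme returns in polynomial time a function that is accurate to within $C2^{-3n/2}+2^{-N}\le2^{-n}$. \qed

\section*{Appendix: finitely smooth initial data}

A standard adversary argument shows that no algorithm converges faster than algebraically on a class of finitely smooth data.

\begin{prop*}
Let $k\ge1$, and let $X_{0-}$ have a smooth compactly supported density that is positive on $[\alpha+1,\alpha+2]$. Suppose that a deterministic algorithm reads at most $m$ values of its input and is $\epsilon$-accurate on $[0,T]$ for all inputs $\widetilde F$ with $\|\widetilde F-F\|_{C^k}\le1$. Then $\epsilon\ge cm^{-k}$, where $c>0$ does not depend on $m$.
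\end{prop*}

\noindent\textbf{Proof.} Run the algorithm on $F$, and divide $[\alpha+1,\alpha+2]$ into $2m$ equal intervals. At least $m$ of them contain no evaluation point in their interior. Add a smooth non-negative bump of height $cm^{-k}$ to $F$ on each of those. For small $c$, the result $\widetilde F\ge F$ is an admissible input and produces the same output. Its minimal solution satisfies $\widetilde\Lambda\ge\Lambda$, and hence
\[
\widetilde\Lambda_t-\Lambda_t\ge\E\big[(\widetilde F-F)(S_t)\big],\qquad S_t:=\sup_{s\le t}(\Lambda_s-B_s).
\]
By Pr\'ekopa's theorem \cite{Pre}, $x\mapsto\log\pp(S_t\le x)$ is concave. Since $0\le\Lambda\le\alpha$, we have, uniformly in $t\in[T/2,T]$, that $\pp(S_t\le\alpha+1)\ge c'$ and $\pp(S_t\le\alpha+2)\le1-c'$ for some $c'>0$, and that $\pp(S_t\le x)\to1$ as $x\to\infty$. So the density of $S_t$ is bounded below on $[\alpha+1,\alpha+2]$, and $\widetilde\Lambda-\Lambda\ge c''m^{-k}$ on $[T/2,T]$. On the other hand, the common output forces $\widetilde\Lambda_{t-\epsilon}\le\Lambda_{t+\epsilon}+2\epsilon$. Integrating this gives $\int_{T/2}^T(\widetilde\Lambda_t-\Lambda_t)\,\dd t\le C\epsilon$. \qed

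\end{document}
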